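\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\red{\mathrm{red}}
\def\rad{\operatorname{rad}}
\def\ara{\operatorname{ara}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\depth{\operatorname{depth}}

\def\a{\mathfrak a}
\def\b{\mathfrak b}
\def\m{\mathfrak m}

\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}

\def\calA{\mathcal A}
\def\calO{\mathcal O}

\begin{document}

\title{An elementary computation of the arithmetic rank of $E\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Singh and Walther that the Segre
product of a smooth plane cubic and a projective line has arithmetic rank four.
Three equations would produce, in positive characteristic, a rational function
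on the cubic whose only pole is simple. The same argument excludes
Cohen-Macaulay thickenings of the cone over any embedding of this surface.
\end{abstract}
\maketitle

Varbaro observes in \cite{Va1}: {\em Lower bounds for the arithmetical rank
usually come from cohomological considerations.} A basic example is the theorem
of Singh and Walther \cite{SW} that, for a smooth cubic $E\subset\PP^2$, the
ideal of $E\times\PP^1\subset\PP^5$ has arithmetic rank four. The proofs in the
literature that cover every characteristic rely on \'etale cohomology, on
Grothendieck-Lefschetz theory, or on $p$-adic cohomology.

This note proves the theorem with none of these. The lower bound comes from the
description of depth by local cohomology, a lemma on purely inseparable field
extensions, and the fact that $E$ is not rational. One argument serves for
ordinary and supersingular curves, and for homogeneous and inhomogeneous
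equations. Characteristic zero follows by reducing finitely many polynomial
identities modulo a prime. The proof occupies Sections~1 and~2; Section~3
recovers the other results of \cite{SW} on set-theoretic complete intersections
and set-theoretically Cohen-Macaulay ideals of $E\times\PP^1$.

\section{The equations of $E\times\PP^1$}

Let $K$ be a field and $f\in K[x_0,x_1,x_2]$ a cubic form defining a smooth
curve $E\subset\PP^2$. Set $R=K[z_{ij}:0\le i\le2,\ 0\le j\le1]$, with
homogeneous maximal ideal $\m$. The ideal $\a$ of the Segre embedding
$E\times\PP^1\subset\PP^5$ is the kernel of
$$
R\longrightarrow K[x_0,x_1,x_2,y_0,y_1]/(f),\qquad z_{ij}\longmapsto x_iy_j.
$$
It is prime, and $\dim R/\a=3$. Its {\em arithmetic rank\/} $\ara\a$ is the
least number of polynomials, homogeneous or not, that generate an ideal with
radical $\a$.

Write $Z_j=(z_{0j},z_{1j},z_{2j})$, and define $h_0,\dots,h_3\in R$ by the
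expansion
$$
f(\lambda Z_0+\mu Z_1)=h_0\lambda^3+h_1\lambda^2\mu+h_2\lambda\mu^2+h_3\mu^3.
$$
In terms of the partial derivatives $f_{x_i}$, these are
$$
h_0=f(Z_0),\quad h_1=\sum_i z_{i1}f_{x_i}(Z_0),\quad
h_2=\sum_i z_{i0}f_{x_i}(Z_1),\quad h_3=f(Z_1).
$$
By Euler's identity, the four polynomials $\sum_i z_{is}f_{x_i}(Z_t)$ with
$s,t\in\{0,1\}$ are $3h_0$, $h_1$, $h_2$, and $3h_3$. The following statement
therefore contains \cite[Theorem~1.1]{SW}. It also includes characteristic $3$,
which Varbaro \cite{Va1} treated using different equations.

\begin{theorem}\label{main}
Over any field $K$, we have $\a=\rad(h_0,h_1,h_2,h_3)$ and $\ara\a=4$. In
particular, when $3$ is invertible in $K$,
$$
\a=\rad\left(\sum_{i=0}^2 z_{is}f_{x_i}(z_{0t},z_{1t},z_{2t}) :
0\le s,t\le1\right).
$$
\end{theorem}

\begin{proof}
The formation of $\a$ commutes with field extensions. The asserted equality of
ideals descends along such an extension by faithful flatness, and the
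arithmetic rank cannot go up when the field is enlarged. So we may assume that
$K$ is algebraically closed.

The upper bound is a rewording of the secant line argument of \cite{SW}. A pair
$(u,v)\in K^3\times K^3$ is a common zero of the $h_j$ exactly when $f$
vanishes on the span of $u$ and $v$. Since $E$ contains no line, this span then
has dimension at most one. The common zeros are thus the pairs $(y_0x,y_1x)$
with $y_0,y_1\in K$ and $f(x)=0$, which form the cone over $E\times\PP^1$. The
Nullstellensatz gives $\a=\rad(h_0,\dots,h_3)$.

For the lower bound, suppose that $\a=\rad(g_1,g_2,g_3)$. The regular local
ring $R_\m$ has dimension six and its quotient by the $g_i$ has dimension
three. This quotient is therefore a complete intersection, of depth three.
Theorem~\ref{depth}, proved in the next section, shows that this is impossible
in positive characteristic.

If $K$ has characteristic zero, choose $N\ge1$ such that, for all $i,j,k$,
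$$
g_i^N\in(h_0,\dots,h_3),\qquad h_j^N\in(g_1,g_2,g_3),\qquad
x_k^N\in(f,f_{x_0},f_{x_1},f_{x_2}).
$$
The last condition expresses the smoothness of $E$. Write these ten memberships
as polynomial identities, and let $D\subset K$ be the ring generated by the
coefficients of $f$, of the $g_i$, and of the multipliers in the identities. As
$D$ is a finitely generated $\ZZ$-algebra, its quotient by a maximal ideal is a
finite field. The identities persist over the algebraic closure of that field.
There they say that $f$ defines a smooth cubic, and that the three $g_i$
generate $(h_0,\dots,h_3)$ up to radical. This contradicts the positive
characteristic case.
\end{proof}

\section{Thickenings in positive characteristic}

In characteristic zero, Singh and Walther obtain the lower bound from
$H^4_\a(R)\neq0$, which they prove using de Rham cohomology and Alexander
duality. This module vanishes for a supersingular curve \cite{HS}, so in
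positive characteristic they use affine vanishing, duality, and the K\"unneth
formula in \'etale cohomology. The characteristic-free lower bound in
\cite{Va1} is also \'etale. B\u adescu and Valla \cite{BV} gave a different
proof, based on Grothendieck's effective Lefschetz theorem and torsion line
bundles.

Closest to our approach is the observation of Ma, Schwede, and Shimomoto
\cite[\S4]{MSS} on supersingular curves over $F$-finite fields. If $\rad\b=\a$,
then a power of Frobenius makes $R/\b$ a finite extension of $R/\a$. By a
theorem of Bhatt \cite{Bhatt}, proved with Witt vector and rigid cohomology, no
such extension is Cohen-Macaulay. We use Frobenius in the same way, to lift
functions to the thickening. In place of Bhatt's theorem, we determine which
rational functions on $E$ come from the thickening, using the following
classical fact; compare \cite[Proposition~IV.2.5]{Ha}.

\begin{lemma}\label{fields}
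Let $F$ be the function field of a curve over an algebraically closed field $K$
of characteristic $p>0$, and let $q$ be a power of $p$. Every ring $L$ with
$F^q\subseteq L\subseteq F$ equals $F^r=\{\varphi^r:\varphi\in F\}$ for some
$r=p^e$ with $e\ge0$.
\end{lemma}

\begin{proof}
We have $[F:F^r]=r$ for each power $r$ of $p$. Indeed, for $t\in F\setminus K$,
Frobenius gives $[F^r:K(t^r)]=[F:K(t)]$, whereas $[F:K(t^r)]=r[F:K(t)]$.

The domain $L$ is thus finite over the field $F^q$, so it is a field, and
$r=[F:L]$ divides $q$. Each element of $F$ is purely inseparable over $L$, so
its minimal polynomial is $T^{p^j}-c$ with $p^j$ dividing $r$. Hence
$F^r\subseteq L$, and the degrees force equality.
\end{proof}

We also need a standard property of depth. Let $A$ be a Noetherian ring, $\m$ a
maximal ideal with $\depth A_\m\ge3$, and $U=\Spec A\setminus\{\m\}$. Then
$H^1(U,\calO_U)\cong H^2_\m(A)=0$; see \cite[Exercises III.2.3, III.3.3,
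III.3.4]{Ha}. For any open cover $U=U_0\cup U_1$, the Mayer-Vietoris sequence
then shows that
\begin{equation}\label{cousin}
\Gamma(U_0,\calO_U)\oplus\Gamma(U_1,\calO_U)\longrightarrow
\Gamma(U_0\cap U_1,\calO_U),\qquad (a_0,a_1)\longmapsto a_0-a_1,
\end{equation}
is surjective. As in the classical Mittag-Leffler problem, this allows one to
prescribe the poles of a function.

\begin{theorem}\label{depth}
Let $E$ be a smooth connected projective curve of positive genus over an
algebraically closed field $K$ of characteristic $p>0$. Let
$\a\subset R=K[z_0,\dots,z_k]$ be the ideal of an embedding
$X=E\times\PP^1\subset\PP^k$, and let $\m=(z_0,\dots,z_k)$. Then
$\depth(R/\b)_\m\le2$ for every ideal $\b$ with radical $\a$.
\end{theorem}

\begin{proof}
Let $U=\Spec(R/\b)\setminus\{\m\}$, and let $F$ be the function field of $E$.
The scheme $U_\red$ is the punctured cone over $X$, so the projections
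$U_\red\to X\to E$ define a continuous map $\pi:U\to E$. For a nonempty open
set $V\subseteq E$, put $\calA(V)=\Gamma(\pi^{-1}V,\calO_U)$. Reduction modulo
nilpotents maps $\calA(V)$ to the graded ring
$$
\Gamma(\pi^{-1}V,\calO_{U_\red})=
\bigoplus_{n\in\ZZ}\Gamma(V\times\PP^1,\calO_X(n)).
$$
The summands with $n<0$ vanish, since $\calO_X(n)$ then has negative degree on
each fiber $\PP^1$, and the summand with $n=0$ is $\calO_E(V)$. Reducing and
then taking the component of degree zero therefore gives ring homomorphisms
$$
\rho:\calA(V)\longrightarrow\calO_E(V)\subset F
$$
that commute with restriction. As any two nonempty open subsets of $E$ meet,
the union $L$ of their images is a subring of $F$.

Choose a power $q$ of $p$ with $\a^q\subseteq\b$. If $\varphi\in\calO_E(V)$,
then its pullback to $(\pi^{-1}V)_\red$ lifts locally to $\calO_U$. Two lifts
differ by a section of $\a\calO_U$, and so have the same $q$-th power. These
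powers glue to an element of $\calA(V)$ whose image under $\rho$ is
$\varphi^q$. Thus $F^q\subseteq L$, and Lemma~\ref{fields} gives
$$
L=F^r\quad\text{for some }r=p^e.
$$

Now suppose that $\depth(R/\b)_\m\ge3$. Choose a closed point $P\in E$ and a
function $\varphi\in F$ with a simple pole at $P$. Since $\varphi^r\in L$, we
have $\varphi^r=\rho(a)$ for some $V$ and some $a\in\calA(V)$; necessarily
$P\notin V$. The open sets $V_0=E\setminus\{P\}$ and $V_1=V\cup\{P\}$ cover $E$
and intersect in $V$. By \eqref{cousin}, we may write $a=a_0-a_1$ with
$a_i\in\calA(V_i)$. Since $\rho(a_0)\in L$, we have $\rho(a_0)=\psi^r$ for some
$\psi\in F$. Then
$$
\psi^r=\rho(a_0)\in\calO_E(V_0)\qquad\text{and}\qquad
(\psi-\varphi)^r=\rho(a_1)\in\calO_E(V_1).
$$
So $\psi$ is regular away from $P$, and $\psi-\varphi$ is regular at $P$. The
function $\psi$ thus has exactly one pole, and that pole is simple. It defines
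a morphism $E\to\PP^1$ of degree one, which is impossible as $E$ has positive
genus.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Running the last paragraph with $\varphi^q$ in place of $\varphi^r$ would show
only that a power of Frobenius kills the class of $\varphi$ in
$H^1(E,\calO_E)$. That is no contradiction for a supersingular elliptic curve.
The equality $L=F^r$ ensures that $\rho(a_0)$ is itself an $r$-th power, so
that a root can be extracted. This is why the Hasse invariant plays no role.
\end{remark}

\section{Other embeddings and the Cohen-Macaulay property}

Following \cite{SW}, call a homogeneous prime $\a$ of a polynomial ring $R$
{\em set-theoretically Cohen-Macaulay\/} if some ideal of $R_\m$ with radical
$\a R_\m$ has a Cohen-Macaulay quotient. Contracting to $R$, this says that
$(R/\b)_\m$ is Cohen-Macaulay for some $\b$ with $\rad\b=\a$. Set-theoretic
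complete intersections have this property.

Singh and Walther show that, for an elliptic curve $E$, no embedding of
$E\times\PP^1$ is a set-theoretic complete intersection
\cite[Theorem~2.4]{SW}, and that over $\QQ$ the Segre embedding is not
set-theoretically Cohen-Macaulay \cite[Theorem~3.3]{SW}. The second result was
extended in \cite{Va2} and \cite{MSS}. Both follow from Theorem~\ref{depth} by
reduction modulo $p$. The use of generic freeness below is modeled on
\cite[Lemma~3.2]{SW}, but primes of ordinary reduction are no longer needed.

\begin{theorem}
Let $E$ be a smooth, geometrically connected, projective curve of positive
genus over any field $K$, and let $\a\subset R=K[z_0,\dots,z_k]$ be the ideal
of an embedding $E\times\PP^1\subset\PP^k$. Then $\depth(R/\b)_\m\le2$ whenever
$\rad\b=\a$. Consequently $\a$ is neither set-theoretically Cohen-Macaulay nor
a set-theoretic complete intersection.
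\end{theorem}

\begin{proof}
The last assertion follows from the first, since $\dim(R/\b)_\m=3$. Field
extensions preserve regular sequences, so we may take $K$ algebraically closed
and, by Theorem~\ref{depth}, of characteristic zero. Suppose that
$t_1,t_2,t_3\in\m$ is a regular sequence on $(R/\b)_\m$. It is then regular on
$(R/\b)_w$ for some $w\in1+\m$.

Choose a finitely generated $\ZZ$-algebra $D\subset K$ containing the
coefficients of $w$, of the $t_i$, of generators of $\b$, and of homogeneous
generators of $\a$. These generators define ideals $\b_D$ and $\a_D$ of $D[z]$.
After enlarging $D$, we have $\a_D^N\subseteq\b_D\subseteq\a_D$ for some $N$.
By the usual spreading out \cite[\S\S8, 9, 17.7]{EGA}, we may also assume that
$\Proj D[z]/\a_D\cong E_D\times_D\PP^1_D$, where $E_D$ is smooth and projective
over $D$ and its geometric fibers are connected curves of the same genus as
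$E$. Finally, by generic freeness \cite[Theorem~24.1]{Ma}, inverting one
nonzero element of $D$ makes the finitely generated $D$-algebras
$$
M_i=D[z]_w/(\b_D,t_1,\dots,t_i),\qquad 0\le i\le3,
$$
free as $D$-modules.

Now $M_{i-1}$ embeds in $M_{i-1}\otimes_DK$, on which $t_i$ is a
nonzerodivisor. The sequences
$$
0\longrightarrow M_{i-1}\overset{t_i}\longrightarrow M_{i-1}
\longrightarrow M_i\longrightarrow0,\qquad 1\le i\le 3,
$$
are therefore exact, and they split over $D$. Let $\kappa$ be the algebraic
closure of the residue field of a maximal ideal of $D$. Tensoring with $\kappa$
and localizing at the origin shows that $\kappa[z]/\b_D\kappa[z]$ has depth at
least three there. The radical of $\b_D\kappa[z]$ is the ideal of
$E_\kappa\times\PP^1\subset\PP^k_\kappa$, and $\kappa$ has positive
characteristic, so this contradicts Theorem~\ref{depth}.
\end{proof}

\end{document}
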